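\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\e{\mathbf{e}}

\title{Waring problem with multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ be an arbitrary integer-valued multiplicative function of
polynomial growth. We prove a local-global principle for the equation
$$
f(n_1)+\ldots+f(n_s)=N.
$$
It is solvable for all $N\ge 2$ with $s=O(1)$ and $n_i\le N^{O(1)}$
if and only if the corresponding congruences are solvable to all
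moduli $q\ge 2$ with $s=O(1)$ and $n_i\le q^{O(1)}$. If $f$ is only
assumed to take polynomially many values, then $O(\log\log N)$
summands suffice, and this is best possible. Among the applications,
every positive integer $N$ is a sum of boundedly many numbers
$|\tau(n)|$ with $n\le N^{2/11}$, where $\tau$ is the Ramanujan
function.
\end{abstract}

\section{Introduction}

Let $\tau(n)$ denote the Ramanujan function, that is, the coefficient
of $X^n$ in the power series
$$
X\prod_{m=1}^{\infty}(1-X^m)^{24}.
$$
The following is known about sums of its values.
\begin{itemize}
\item Shparlinski~\cite{Sh} showed that every residue class modulo a
prime $p$ contains a sum of boundedly many values $\tau(n)$ with
$n\le p^4$. Other cusp forms and certain composite moduli are treated
in~\cite{BKM}.
\item Garaev, Garcia and Konyagin~\cite{GGK} showed that every integer
$N$ is a sum of $74000$ values $\tau(n)$ with $n\ll |N|^{2/11}+1$.
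\item Snurnitsyn~\cite{Sn} brought the number of summands below
$8000$. Garcia and Nicolae~\cite{GN} extended the basis property to
newforms with integer coefficients.
\end{itemize}
The method of~\cite{GGK,GN} rests on the identity
$p^{11}=\tau(p)^2-\tau(p^2)$ and its analogues, which reduce the
question to the Waring--Goldbach problem. It needs an algebraic
relation between the values, and it needs summands of both signs. For
instance, it does not apply to $|\tau(n)|$.

Here we show that for every integer-valued multiplicative function $f$
with
\begin{equation}
\label{eqn:growth}
|f(n)|\le n^{\kappa}\qquad (n\ge 1),
\end{equation}
where $\kappa\ge 1$ is a constant, congruences are the only
obstruction.

\begin{theorem}
\label{thm:main}
Let $f$ be an integer-valued multiplicative function
satisfying~\eqref{eqn:growth}. The following statements are
equivalent.
\begin{itemize}
\item[(i)] There are constants $h,C$ such that for any $q\ge 2$ every
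residue class modulo $q$ contains a sum of at most $h$ values $f(n)$
with $n\le q^C$.
\item[(ii)] There are constants $s,C'$ such that every integer
$N\ge 2$ is a sum of at most $s$ values $f(n)$ with $n\le N^{C'}$.
\end{itemize}
When they hold, the summands in {\rm (ii)} can be taken to be $O(N)$.
If moreover $f$ takes a negative value, then {\rm (ii)} extends to all
integers $N$, with $n\le(|N|+2)^{C'}$.
\end{theorem}

Call a set of positive integers a {\it basis} if every positive
integer is a sum of boundedly many of its elements. As a special case,
a multiplicatively closed set of positive integers containing $1$ is a
basis if and only if its elements up to $q^{O(1)}$ form a basis of
bounded order modulo every $q\ge 2$. The bound $q^{O(1)}$ cannot be
replaced by $q^{C(q)}$ for any function $C(q)\to\infty$. See
Remarks~\ref{rem:semigroup} and~\ref{rem:threshold}.

Either statement of Theorem~\ref{thm:main} implies that, for some
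$\delta>0$ and all large~$x$,
\begin{equation}
\label{eqn:many}
|\{f(n):\ n\le x\}|\ge x^{\delta}.
\end{equation}
The next result determines how many summands may be needed when only
this counting condition is known.

\begin{theorem}
\label{thm:loglog}
Let $f$ be an integer-valued multiplicative function
satisfying~\eqref{eqn:growth} and~\eqref{eqn:many}. Then every integer
$N\ge 3$ is a sum of $O(\log\log N)$ positive values $f(n)$ with
$n\le N^{O(1)}$. There is such a function for which infinitely many
$N$ require $\gg\log\log N$ summands.
\end{theorem}

In the extremal example the values share large common factors. For
products of coprime numbers, the counting condition alone is
sufficient.

\begin{theorem}
\label{thm:coprime}
Let $\delta>0$, and let $\cA$ be a set of pairwise coprime integers
greater than $1$ with $|\cA\cap[1,x]|\ge x^{\delta}$ for all large
$x$. Then the products of distinct elements of $\cA$, together with
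$1$, form a basis.
\end{theorem}

Taking for $\cA$ the $k$-th powers of the primes, we recover Hilbert's
solution of Waring's problem. Thus Hilbert's theorem does not depend
on the polynomial nature of $n^k$.

For modular forms we obtain the Waring problem without cancellation,
with the best possible exponent in the size of the variables.

\begin{theorem}
\label{thm:tau}
Let $a(n)$ be the Fourier coefficients of a normalized newform of
weight $w+1\ge 2$ with trivial character and integer coefficients.
Then every positive integer $N$ is a sum of boundedly many numbers
$|a(n)|$ with $n\le N^{2/w}$. In particular, the equation
$$
|\tau(n_1)|+\ldots+|\tau(n_s)|=N
$$
is solvable with $s=O(1)$ and $\max n_i\le N^{2/11}$.
\end{theorem}

Next, take a smooth projective variety over $\Q$ and an integer
$w\ge 1$ for which its $w$-th Betti number $d$ is positive. Define
$a(n)$ by
\begin{equation}
\label{eqn:euler}
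\sum_{n=1}^{\infty}\frac{a(n)}{n^{z}}=
\prod_{p}\det\bigl(1-p^{-z}F_p\bigr)^{-1},
\end{equation}
where $p$ runs over the primes of good reduction and $F_p$ is the
geometric Frobenius acting on the $\ell$-adic cohomology group $H^w$.

\begin{theorem}
\label{thm:motive}
Let $a(n)$ be given by~\eqref{eqn:euler}.
\begin{itemize}
\item[(a)] If some $a(n)$ is negative, then every integer is a sum of
boundedly many values $a(n)$.
\item[(b)] Assume that there is $\theta<1$ such that no Dedekind zeta
function has a zero of real part greater than $\theta$. Then for each
integer $k\ge 1$ the nonzero numbers $|a(n)|^k$ form a basis.
\end{itemize}
\end{theorem}

A proof of the assumption in (b), building on~\cite{OAI}, is given in
the recent preprint of Cureton and Thorner~\cite{CT}; see
also~\cite{Liu}. We keep it as a hypothesis, and nothing else in the
paper depends on it.

We do not compute the number of summands. For the signed problem with
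$\tau(n)$, and for $k$-th powers (see~\cite{CD}), our method is not
meant to compete with the known numerical bounds.

The proof of Theorem~\ref{thm:main} has three steps. A random
colouring of the primes gives many sets of values which can be
multiplied freely. Infinite products of these sets are compact sets of
positive dimension, and Bourgain's sum-product theory on the real
line~\cite{B2} then approximates any $N$ to within $N^{\varepsilon}$.
Finally, a bilinear argument removes the error, up to one congruence
condition to a modulus at most $N^{\varepsilon}$. That polynomial
growth of a multiplicative semigroup forces additive rigidity was
shown, in an ergodic setting, by Einsiedler and Fish~\cite{EF}.

\bigskip

The letters $p,\ell$ denote primes, $\omega(n)$ is the number of prime
divisors of $n$, and $\e(x)=e^{2\pi ix}$. We write $s\cS$ for the set
of sums of {\it at most} $s$ elements of $\cS$, including $0$, and we
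put
$$
y_j=2^{2^j},\qquad\text{so that}\qquad y_0y_1\cdots y_j<y_j^2=y_{j+1}.
$$
Implied constants may depend on the function or set under
consideration and on fixed parameters, but never on $N$, $q$ or $x$.

\section{Preliminary statements}

We use two sum-product estimates. The first is due to
Bourgain~\cite{B2}. The form below follows from Orponen, de Saxc\'e
and Shmerkin~\cite[Corollary 1.10]{OSS}, since the hypothesis gives
finite $\sigma'$-energy for each $\sigma'<\sigma$.

\begin{lemma}
\label{lem:real}
Let $0<\sigma<1$ and $t>1/\sigma$. Let $\xi_1,\ldots,\xi_t$ be
independent random variables in $[-1,1]$ such that each $\xi_r$ lies
in any given interval of length $\rho$ with probability
$O(\rho^{\sigma})$. Then, for some $c>0$,
$$
\EE\,\e(u\xi_1\cdots\xi_t)\ll |u|^{-c}\qquad (|u|\ge 1).
$$
\end{lemma}

The second is Bourgain's multilinear estimate to an arbitrary
modulus~\cite{B1}.

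\begin{lemma}
\label{lem:modq}
For any $\sigma>0$ there are an integer $t$ and numbers
$\varepsilon,c\in(0,1)$ with the following property. Let
$Y_1,\ldots,Y_t$ be independent random variables in $\Z/q\Z$ such that
$$
\PP\bigl(Y_r\equiv\lambda \ ({\rm mod}\ m)\bigr)\le m^{-\sigma}
$$
for all $r,\lambda$ and all divisors $m>q^{\varepsilon}$ of $q$. Then,
for $\gcd(a,q)=1$,
$$
\EE\,\e(aY_1\cdots Y_t/q)\ll_{\sigma} q^{-c}.
$$
\end{lemma}

Bourgain's estimate concerns variables uniformly distributed on sets.
To pass to the general case, take $t,\varepsilon$ corresponding to
$\sigma/3$. The law of $Y_r$ is the mixture of the uniform laws on the
sets $\cS_u=\{x:\PP(Y_r=x)>u\}$, $0<u<1$, with weights $|\cS_u|\,du$.
If $u|\cS_u|\ge q^{-\sigma\varepsilon/2}$, then the uniform law on
$\cS_u$ satisfies the hypothesis with $\sigma/2$. The remaining $u$
have total weight $O(q^{-\sigma\varepsilon/2}\log q)$.

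\bigskip

The next lemma is standard.

\begin{lemma}
\label{lem:local}
Let $0<\rho\le 1$ and let $k\ge 1$ be an integer.
\begin{itemize}
\item[(a)] If $\cS\subset\Z/q\Z$ contains $0,1$ and $|\cS|\ge\rho q$,
then $s\cS=\Z/q\Z$ for $s\ge 2/\rho$.
\item[(b)] If $\cW\subset(\Z/q\Z)^*$ and $|\cW|\ge\rho\varphi(q)$,
then the sums $x_1^k+x_2^k+x_3^k$ with $x_i\in\cW$ occupy
$\gg_{k,\rho}q$ residue classes.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise the stabilizer $H$ of $s\cS$ is a proper subgroup, and
$\cS$ meets at least two of its cosets. Kneser's theorem gives
$|s\cS|\ge s|\cS+H|-(s-1)|H|>s|\cS|/2\ge q$, a contradiction.

(b) For $\gcd(a,m)=1$, the sum of $\e(ax^k/m)$ over the units $x$
modulo $m$ is a sum of $m^{o(1)}$ Gauss sums, each of modulus at most
$m^{1/2}$. Hence the number of solutions in units of
$x_1^k+x_2^k+x_3^k\equiv x_4^k+x_5^k+x_6^k\pmod q$ is at most
$$
\frac{\varphi(q)^6}{q}\sum_{m\mid q}m^{-2+o(1)}\ll\frac{\varphi(q)^6}{q}.
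$$
Now apply the Cauchy--Schwarz inequality.
\end{proof}

We also need long progressions in sums of products of dense sets. The
following lemma is a relative of the theorem of Fish~\cite{Fish} on
products of difference sets. What matters for us is that there are no
subtractions, that the number of summands is absolute, and that the
difference is polynomial in $1/\rho$. The proof combines a density
increment with a form of the double large sieve of Bombieri and
Iwaniec.

\begin{lemma}
\label{lem:AP}
There is an absolute constant $K\ge 2000$ with the following property.
Let $0<\rho\le 1$, let $X\ge(2/\rho)^K$ be an integer, and let
$\cB_1,\cB_2\subset\{0,\ldots,X-1\}$ have at least $\rho X$ elements
each. Then the set
$$
\Bigl\{\sum_{i=1}^{48}x_ix_i':\quad x_i\in\cB_1,\ x_i'\in\cB_2\Bigr\}
$$
contains an arithmetic progression with $X$ terms and difference $D$,
where $1\le D\le(2/\rho)^K$.
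\end{lemma}

\begin{proof}
All implied constants in this proof are absolute. For $\nu=1,2$, the
pigeonhole principle gives an integer $c_\nu$ such that
$\cB'_\nu=\cB_\nu\cap(c_\nu-\cB_\nu)$ has at least $\rho^2X/2$
elements. Among all arithmetic progressions in $\{0,\ldots,X-1\}$,
choose
$$
\cP_\nu=\{b_\nu+d_\nu u:\ 0\le u<L_\nu\}
$$
to maximize $|\cB'_\nu\cap\cP_\nu|/|\cP_\nu|^{0.9}$. Comparison with
the whole interval gives $L_\nu^{0.1}\ge\rho^2X^{0.1}/2$. Therefore
$$
L_\nu\ge(\rho/2)^{20}X\ge X^{0.99},\qquad 1\le d_\nu\le 2(2/\rho)^{20}.
$$
By maximality, $b_\nu\in\cB'_\nu$. Let $U_1,U_2$ be independent, with
$U_\nu$ uniformly distributed on those $u\in[0,L_\nu)$ for which
$b_\nu+d_\nu u\in\cB'_\nu$. Again by maximality,
\begin{equation}
\label{eqn:regular}
\PP(U_\nu\in\cP)\le(|\cP|/L_\nu)^{0.9}
\end{equation}
for every progression $\cP\subset\{0,\ldots,L_\nu-1\}$.

For $x\in\cB'_1$ and $x'\in\cB'_2$, the two numbers
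$$
xx'+(c_1-x)(c_2-x'),\qquad x(c_2-x')+(c_1-x)x'
$$
are equal to $c_1c_2/2\pm 2(x-c_1/2)(x'-c_2/2)$. Expand
$(x-b_1)(x'-b_2)$ into four terms by writing
$x-b_1=(x-c_1/2)-(b_1-c_1/2)$, and likewise for $x'-b_2$. We find
that, for either sign,
\begin{equation}
\label{eqn:eight}
2c_1c_2\pm 2d_1d_2U_1U_2
\end{equation}
is always a sum of eight elements of the product set $\cB_1\cB_2$.

Put $L=L_1L_2$ and $\phi(\alpha)=\EE\,\e(\alpha U_1U_2)$. By
Dirichlet's theorem, write $\alpha=a/q+\beta$ with $\gcd(a,q)=1$,
$q\le L^{1/2}$ and $|\beta|\le q^{-1}L^{-1/2}$. Set
$$
T=\max(1,|\beta|L),\qquad H=H(\alpha)=qT\le L^{1/2}\le X.
$$
We claim that
\begin{equation}
\label{eqn:bilinear}
\phi(\alpha)\ll H^{-0.39}.
\end{equation}
Write $U_\nu=(i_\nu+\zeta_\nu)L_\nu/T$ with an integer $0\le i_\nu<T$
and $0\le\zeta_\nu<1$. With $\mu=\beta L/T\in[-1,1]$, we have
$$
\beta U_1U_2=\mu\Bigl(\frac{i_1i_2}{T}+\zeta_1\frac{U_2}{L_2}+\frac{i_1}{T}\zeta_2\Bigr).
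$$
Expanding the exponentials of the last two terms in Taylor series
separates $U_1$ from $U_2$. It follows that $|\phi(\alpha)|$ is at
most $e^{4\pi}$ times the supremum of
\begin{equation}
\label{eqn:form}
\Bigl|\sum_{r_1,r_2\bmod q}\ \sum_{0\le i_1,i_2<T}
A_1(r_1,i_1)A_2(r_2,i_2)\,\e\Bigl(\frac{ar_1r_2}{q}+\frac{\mu i_1i_2}{T}\Bigr)\Bigr|,
\end{equation}
where $|A_\nu(r,i)|$ does not exceed the probability that
$U_\nu\equiv r\pmod q$ and $i_\nu=i$. By~\eqref{eqn:regular}, this
probability is at most $(1/H+1/L_\nu)^{0.9}\ll H^{-0.89}$. Hence
$\sum|A_\nu|^2\ll H^{-0.89}$. The matrix $(\e(ar_1r_2/q))$ has norm
$q^{1/2}$. The matrix $(\e(\mu i_1i_2/T))$ has norm $O(T^{1/2})$: this
is trivial for $T=1$, and otherwise $\mu=\pm1$ and it follows from the
large sieve, applied separately to $i_2<T/2$ and $i_2\ge T/2$.
So~\eqref{eqn:form} is $O(H^{0.5-0.89})$, which
proves~\eqref{eqn:bilinear}.

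Take six independent copies of $U_1U_2$, and let $Z$ be the sum of the
first three minus the sum of the last three. Then
$$
\PP(Z=z)=\int_0^1|\phi(\alpha)|^6\e(-\alpha z)\,d\alpha,
\qquad \PP(Z=0)\ge\frac1{3L},
$$
the second bound by the Cauchy--Schwarz inequality. The set where
$H\le M$ has measure at most $2M^2/L$. So by~\eqref{eqn:bilinear}
there is an absolute integer $M$ such that the integral of $|\phi|^6$
over $H>M$ is at most $1/(12L)$. Let $z$ be a multiple of $M!$ with
$|z|\le L/(100M^3)$. When $H\le M$ we have
$|\e(-\alpha z)-1|\le 2\pi M|z|/L$. Consequently
$$
|\PP(Z=z)-\PP(Z=0)|\le\frac{1}{6L}+\frac{4\pi}{100L}<\frac1{3L},
$$
and $z$ is a value of $Z$. Since $L\ge X^{1.98}$ and $X\ge 2^K$, for
large $K$ this applies to $z=M!\,j$ with $0\le j<X$.
By~\eqref{eqn:eight}, each number $12c_1c_2+2d_1d_2M!\,j$ is then a
sum of $48$ products. Finally, $2d_1d_2M!\le(2/\rho)^K$ for large $K$.
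\end{proof}

The last lemma deals with the coprimality condition in the definition
of a multiplicative function. Its proof borrows the device of planting
a member of a family in a random set, which is used in work on the
sunflower lemma (see~\cite{ALWZ}).

\begin{lemma}
\label{lem:split}
Let $f$ be an integer-valued multiplicative function
satisfying~\eqref{eqn:growth} and~\eqref{eqn:many}, and put
$\gamma=\delta/(18\kappa)$. For any positive integer $R$ there are
$j_0$ and sets of integers $\cN_{r,j}\subset[1,y_j]$, where
$1\le r\le R$ and $j\ge j_0$, such that:
\begin{itemize}
\item integers taken from different sets $\cN_{r,j}$ are coprime;
\item the set $\cA_{r,j}=f(\cN_{r,j})$ lies in $[y_j^{\gamma},y_j]$
and has at least $y_j^{\gamma}$ elements;
\item $\min\cA_{r,j}\ge(1-y_j^{-\gamma})\max\cA_{r,j}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ be large. For a set $\cW$ of primes, let $V(\cW)$ be the
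number of distinct values $f(n)$ with $n\le x$ composed of primes from
$\cW$. Let $\cW$ be random, containing each prime independently with
probability $\sigma\ge(\log\log x)^{-3}$. We first show that
\begin{equation}
\label{eqn:random}
\PP\bigl(V(\cW)<x^{\delta/3}\bigr)\le x^{-\delta/3}.
\end{equation}

Choose a set $\cF$ of at least $x^{\delta}$ integers $n\le x$ with
distinct values $f(n)$. Denote by $\cP(n)$ the set of prime divisors
of $n$. For any $\varepsilon>0$, the number of integers up to $x$
composed of primes from $\cP(n)$ is at most
$x^{\varepsilon}\prod_{p\mid n}(1-p^{-\varepsilon})^{-1}$. As
$\omega(n)\ll\log x/\log\log x$, this number is $x^{o(1)}$, uniformly
in $n\le x$. By multiplicativity, $V(\cW)<x^{\delta/3}$ therefore
implies $V(\cW\cup\cP(n))<x^{\delta/2}$. The law of $\cW\cup\cP(n)$ is
the law of $\cW$ conditioned on $\cP(n)\subset\cW$. Thus
$$
\PP\bigl(V(\cW)<x^{\delta/2},\ \cP(n)\subset\cW\bigr)\ge
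\sigma^{\omega(n)}\,\PP\bigl(V(\cW)<x^{\delta/3}\bigr).
$$
Sum over $n\in\cF$. The left sides add up to at most $x^{\delta/2}$,
because at most $V(\cW)$ elements of $\cF$ satisfy $\cP(n)\subset\cW$.
Since $\sigma^{\omega(n)}\ge x^{-o(1)}$, we obtain~\eqref{eqn:random}.

Now colour the primes independently. A prime receives the colour
$(r,j)$, where $1\le r\le 2R$ and $j\ge 2$, with probability
$1/(2Rj^2)$, and no colour with the remaining probability.
Apply~\eqref{eqn:random} to the colour $(r,j)$ with
$x=y_j^{1/(2\kappa)}$. If $j_0$ is large, the probabilities of failure
for $j\ge j_0$ add up to less than $1$. So in some colouring every
colour $(r,j)$ with $j\ge j_0$ gives at least $y_j^{3\gamma}$ values
$f(n)$ with $n\le y_j^{1/(2\kappa)}$.

The colours $(r,j)$ and $(r+R,j)$ together give at least
$y_j^{3\gamma}/3$ positive values with $n\le y_j^{1/\kappa}$. Indeed,
if neither does so alone, multiply the negative values of the first by
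one negative value of the second. By~\eqref{eqn:growth} these values
are at most $y_j$. Discard those below $y_j^{\gamma}$, and cover
$[1,y_j]$ by $O(y_j^{\gamma}\log y_j)$ intervals of the form
$[(1-y_j^{-\gamma})z,z]$. One of the intervals contains at least
$y_j^{\gamma}$ of the remaining values, and we take their arguments
as $\cN_{r,j}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Suppose for the moment only that $f$ satisfies~\eqref{eqn:growth}
and~\eqref{eqn:many}. Fix an integer $t>2/\gamma$ and apply
Lemma~\ref{lem:split} with $R=4t$. We take $j_0$ so large that
$\sum_{j\ge j_0}y_j^{-\gamma}\le 1/2$.

Let $\cV$ be the set of finite products with at most one factor from
each $\cA_{r,j}$, including the empty product $1$. Define $\cV_1$ and
$\cV_2$ in the same way, using only $r\le 2t$ and only $r>2t$
respectively. Then $\cV_1\cV_2=\cV$, and every element of $\cV$ is a
positive value $f(n)$ with
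\begin{equation}
\label{eqn:argument}
n\le f(n)^{1/\gamma}.
\end{equation}

\begin{lemma}
\label{lem:gap}
There are an integer $s_0$ and $c\in(0,1)$ such that for $\nu=1,2$ and
any integer $x\ge 0$ some $u\in s_0\cV_\nu$ satisfies
$$
0\le x-u\le x^{1-c}.
$$
\end{lemma}

\begin{proof}
We may take $\nu=1$. Put $z_{r,j}=\max\cA_{r,j}$.

List the numbers $z_{r,j}$ with $t<r\le 2t$ in order of increasing
$j$. Those with a given $j$ are at most $y_j$, and their product is at
least $y_j^{t\gamma}\ge y_{j+1}$. So each term of the list is at most
$\Lambda=y_{j_0}$ times the product of its predecessors. By induction
on the length of an initial segment, consecutive subproducts of that
segment have ratio at most $\Lambda$. Hence for each real $y\ge1$
there is a product $M$ of terms of the list with
\begin{equation}
\label{eqn:adjust}
y/\Lambda\le M\le y.
\end{equation}

For $r\le t$ and $j\ge j_0$, let $X_{r,j}$ be independent and
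uniformly distributed on $\cA_{r,j}$. Put
$$
\xi_r=\prod_{j\ge j_0}\frac{X_{r,j}}{z_{r,j}}\in[1/2,1].
$$
Given a small $\rho>0$, choose $j$ with $y_j<1/(2\rho)\le y_j^2$. If
all the factors but $X_{r,j}$ are fixed, then distinct values of
$X_{r,j}$ give values of $\xi_r$ at distance at least $1/(2y_j)>\rho$.
So $\xi_r$ lies in a given interval of length $\rho$ with probability
at most $y_j^{-\gamma}\le(2\rho)^{\gamma/2}$.

Let $\cK$ be the set of all possible values of $\xi_1\cdots\xi_t$. It
is compact, since the products converge uniformly. By
Lemma~\ref{lem:real}, the sum of sufficiently many independent copies
of $\xi_1\cdots\xi_t$ has an integrable Fourier transform, and hence a
continuous density. So some sumset of $\cK$ contains an interval of
positive numbers. The integer multiples of this interval cover a
half-line $[u_0,\infty)$ with $u_0>0$. Therefore, for some $s_1$,
$$
[u_0,\Lambda u_0]\subset s_1\cK.
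$$

Let $x$ be a large real number, and let $J$ be the largest integer
with $y_J^{2t}\le x/u_0$. Then
$$
Z=\prod_{r\le t}\ \prod_{j_0\le j\le J}z_{r,j}\le x/u_0.
$$
By~\eqref{eqn:adjust} we can choose $M$ with
$x/(MZ)\in[u_0,\Lambda u_0]$. Thus $x$ is a sum of at most $s_1$
numbers of the form
$$
\Bigl(M\prod_{r\le t}\ \prod_{j_0\le j\le J}x_{r,j}\Bigr)
\prod_{r\le t}\ \prod_{j>J}\frac{x_{r,j}}{z_{r,j}},
\qquad x_{r,j}\in\cA_{r,j}.
$$
The expression in brackets belongs to $\cV_1$. The remaining product
is at most $1$ and equals
$1+O(y_{J+1}^{-\gamma})=1+O(x^{-\gamma/(2t)})$. Omitting it, we obtain
$u\in s_1\cV_1$ with
$$
0\le u-x\ll x^{1-\gamma/(2t)}.
$$
Put $c=\gamma/(3t)$ and apply this with $x-x^{1-c}$ in place of $x$.
This proves the lemma for large $x$. Bounded $x$ are sums of boundedly
many ones.
\end{proof}

Applying the lemma repeatedly to the remainder, we find for all
integers $i\ge 1$ and $x\ge 0$ an element
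\begin{equation}
\label{eqn:greedy}
u\in(is_0)\cV_\nu\qquad\text{with}\qquad 0\le x-u\le x^{(1-c)^i}.
\end{equation}

\begin{prop}
\label{prop:key}
Let $f$ be an integer-valued multiplicative function
satisfying~\eqref{eqn:growth} and~\eqref{eqn:many}, and let
$0<\varepsilon\le 1/2$. There is $s$ with the following property. For
every large integer $N$ there are integers $\lambda$ and
$1\le D\le N^{\varepsilon}$ such that
$$
N-v\in s\cV\qquad\text{whenever}\quad v\equiv\lambda\pmod D,\quad |v|\le N^{1/4}.
$$
\end{prop}

\begin{proof}
Put $\eta=\varepsilon/K$ and $X=\lfloor N^{1/3}\rfloor$.
By~\eqref{eqn:greedy}, there is $s_2$ such that $s_2\cV_\nu$ meets
$[x-x^{\eta},x]$ for every integer $x\ge 0$. So each of the sets
$$
\cB_\nu=s_2\cV_\nu\cap[0,X)
$$
has at least $X^{1-\eta}/2$ elements. Also
$\cB_1\cB_2\subset s_2^2\cV$. Lemma~\ref{lem:AP} with
$\rho=X^{-\eta}/2$ gives a progression
\begin{equation}
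\label{eqn:progression}
\{b+Dj:\ 0\le j<X\}\subset(48s_2^2)\cV,
\end{equation}
where $0\le b\le 48X^2$ and
$1\le D\le 4^KX^{\varepsilon}\le N^{\varepsilon}$.

The number $N-b-\lfloor X/2\rfloor$ is positive. So we can choose
$u\in s_2\cV_1$ such that
$$
\lambda=N-b-u=X/2+O(N^{\eta}).
$$
For $v$ as in the statement, $\lambda-v$ is a multiple of $D$ lying in
$[0,X)$. Hence $b+\lambda-v$ belongs to the
progression~\eqref{eqn:progression}. Since $N-v=u+(b+\lambda-v)$, we
may take $s=48s_2^2+s_2$.
\end{proof}

We can now prove the theorem. That (ii) implies (i) is seen by taking
$2\le N\le q+1$.

Assume (i). If $f$ takes $V$ distinct values on $[1,q^C]$, then
$(V+1)^h\ge q$. So~\eqref{eqn:many} holds for some $\delta>0$. We may
suppose that $C\ge 1$, and apply Proposition~\ref{prop:key} with
$\varepsilon=1/(5C\kappa)$. By (i) with $q=2D$, there is
$v\equiv\lambda\pmod D$ which is a sum of at most $h$ values $f(n)$
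with $n\le(2D)^C$. For large $N$,
$$
|v|\le h(2D)^{C\kappa}\le N^{1/4}.
$$
So $N=v+(N-v)$ is a sum of at most $h+s$ values of $f$. They are all
$O(N)$, and their arguments are $N^{O(1)}$ by~\eqref{eqn:argument}.
Bounded $N$ are sums of copies of $f(1)=1$. This proves (ii).

Finally, let $f(n_0)<0$. Increasing $j_0$, we may assume that all
elements of the sets $\cN_{r,j}$ are coprime to $n_0$. Given $N\le 1$,
use~\eqref{eqn:adjust} to choose $M\in\cV$ with
$|N|+2\le M\le\Lambda(|N|+2)$. Then $f(n_0)M$ is a value of $f$, and
(ii) applies to $N-f(n_0)M\ge 2$. This completes the proof.

\begin{remark}
\label{rem:semigroup}
Let $\cS=\{1<a_1<a_2<\ldots\}$ be closed under multiplication and have
at least $x^{\delta}$ elements up to $x$ for large $x$. The latter
condition follows both from the basis property and from its analogue
modulo $q$. The completely multiplicative function taking the value
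$a_i$ at the $i$-th prime has the set of values $\cS$, and
$n^{1/2}\le f(n)\le n^{\kappa}$ for some $\kappa$. This gives the
special case stated after Theorem~\ref{thm:main}.
\end{remark}

\section{Proof of Theorem~\ref{thm:loglog}}

Apply~\eqref{eqn:greedy} with $x=N$. For some $i\ll\log\log N$ the
remainder is less than $2$, so it is $0$ or $f(1)$. Together
with~\eqref{eqn:argument}, this proves the first assertion.

For the second, consider
$$
\cS=\{2^vu:\ v\ge 0,\ 1\le u\le 2^v\}.
$$
This set is closed under multiplication and has $\gg x^{1/2}$ elements
up to $x$. By Remark~\ref{rem:semigroup}, it is the set of values of a
multiplicative function satisfying~\eqref{eqn:growth}
and~\eqref{eqn:many}. An element of $\cS$ of $2$-adic valuation $v$ is
at most $4^v$.

Suppose that $N=2^m-1$ is a sum of $s\le m$ elements of $\cS$. Let $e$
be an integer with $2\log_2m+2\le e\le m$. If no summand has valuation
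in $[e/4,e)$, then $N$ is congruent modulo $2^e$ to the sum of those
summands whose valuation is less than $e/4$. This sum is less than
$m2^{e/2}\le 2^{e-1}$, whereas $N\equiv 2^e-1\pmod{2^e}$. So some
summand has valuation in $[e/4,e)$. Letting $e$ run through powers of
$4$, we obtain $s\gg\log m\gg\log\log N$.

\begin{remark}
\label{rem:threshold}
Let $C(q)\to\infty$. Choose integers $M_j\ge j$ with $M_j/j\to\infty$
sufficiently slowly, and let $\cS'$ be the semigroup generated by
$\cS$ and the integers of the intervals $[2^{M_j},2^{M_j}+2^j)$. For
large $q$, every class modulo $q$ contains an element of $\cS'$ not
exceeding $q^{C(q)}$. Nevertheless, $\cS'$ is not a basis.

Indeed, $\sum_j2^{j-\varepsilon M_j}$ converges for each
$\varepsilon>0$. So the new generators have only $2^{o(m)}$ products
$g\le 2^m$. Fix $s$, let $m$ be a large multiple of $(4s)^s$, and
consider a sum $g_1u_1+\ldots+g_su_s\le 2^m$ with
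$u_i\in\cS\cup\{0\}$. For one of the numbers $e=m(4s)^{-i}$,
$0\le i\le s$, the range $[e/(4s),e)$ contains the valuation of none
of $u_1,\ldots,u_s$. Each of these is then divisible by $2^e$ or less
than $2^{e/(2s)}$, so the sum lies in one of $2^{e/2+o(m)}$ classes
modulo $2^e$. Thus only $o(2^m)$ integers up to $2^m$ are represented.
\end{remark}

\section{Proof of Theorem~\ref{thm:coprime}}

Let $f$ be the multiplicative function supported on squarefree
integers whose value at the $i$-th prime is the $i$-th element of
$\cA$. It satisfies~\eqref{eqn:growth}, and $n\le f(n)^2$ whenever
$f(n)\ne 0$. It is enough to verify condition (i) of
Theorem~\ref{thm:main}.

Take $t,c$ from Lemma~\ref{lem:modq} with $\sigma=\delta/9$. For a
large $j_0$, choose pairwise disjoint sets
$$
\cA_{r,j}\subset\cA\cap[1,y_j],\qquad
|\cA_{r,j}|=\lceil y_j^{\delta/2}\rceil\qquad(1\le r\le t,\ j\ge j_0).
$$
Let $X_{r,j}$ be independent and uniformly distributed on these sets.
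Given a modulus $q$, put
$$
Y_r=\prod_{j\ge j_0,\ y_j\le q}X_{r,j},\qquad Y=Y_1\cdots Y_t\le q^{2t}.
$$

We claim that for every sufficiently large $m\le q$ and every
$\lambda$,
\begin{equation}
\label{eqn:nonconc}
\PP\bigl(Y_r\equiv\lambda\ ({\rm mod}\ m)\bigr)\le m^{-\delta/9}.
\end{equation}
Choose $j$ with $y_j\le m^{1/2}<y_j^2$. At most $\omega(m)$ elements
of $\cA$ have a common factor with $m$. So the probability that some
$X_{r,i}$ with $i>j$ is not coprime to $m$ is at most
$$
\omega(m)\sum_{i>j}y_i^{-\delta/2}\ll m^{-\delta/4}\log m.
$$
Outside this event, fix all $X_{r,i}$ with $i\ne j$. The congruence
determines $\prod_{i\le j}X_{r,i}$ modulo $m$. This product is less
than $y_j^2\le m$, so the congruence determines $X_{r,j}$. It
therefore holds with probability at most
$y_j^{-\delta/2}\le m^{-\delta/8}$. This proves~\eqref{eqn:nonconc}.

By Lemma~\ref{lem:modq}, $\EE\,\e(aY/m)\ll m^{-c}$ for all $m\mid q$
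and $\gcd(a,m)=1$, the bound being trivial for bounded $m$. Hence the
sum of $\lceil 3/c\rceil$ independent copies of $Y$ lies in any given
class modulo $q$ with probability
$$
\ll\frac1q\sum_{m\mid q}\varphi(m)m^{-3}\ll\frac1q.
$$
So these sums occupy $\gg q$ classes. Since $Y$ is always a value
$f(n)$ with $n\le q^{4t}$, condition (i) follows from
Lemma~\ref{lem:local}(a).

\section{Proof of Theorem~\ref{thm:tau}}

We use only primes not dividing the level. For them
$$
a(p^2)=a(p)^2-p^w.
$$
The function $|a(n)|$ satisfies~\eqref{eqn:growth} by Deligne's
bound~\cite{Del}. Each of the sets
$$
\cP^-=\{p:\ a(p)^2\le p^w\},\qquad \cP^+=\{p:\ a(p)^2\ge 2p^w\}
$$
has positive density in the primes. This follows from the Sato--Tate
theorem~\cite{BLGHT}, or from Hecke's equidistribution theorem when
the form has complex multiplication.

First we verify condition (i) for $|a(n)|$, pairing primes as in the
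proof of~\cite[Theorem 2]{GGK}. We may assume that $q$ is large. With
at most $q$ exceptions, each $p\in\cP^-$ up to $q^3$ has a partner
$p'\in\cP^-$ up to $q^3$ with $p'\ne p$ and
$|a(p')|\equiv|a(p)|\pmod q$. Since $a(p^2)\le 0$,
$$
|a(pp')|+|a(p^2)|\equiv p^w\pmod q.
$$
There are $\gg q^3/\log q$ such primes $p\nmid q$. By the
Brun--Titchmarsh inequality they occupy $\gg\varphi(q)$ classes. Now
(i) follows from the two parts of Lemma~\ref{lem:local}.

Next, define a multiplicative function $f$ by $f(p)=|a(p)|$ and
$f(p^2)=a(p^2)$ for $p\in\cP^+$, with $f=0$ at all other prime powers.
Then
\begin{equation}
\label{eqn:large}
f(n)=|a(n)|\ge n^{w/2}\qquad\text{whenever } f(n)\ne 0.
\end{equation}
The pair $(f(p),f(p^2))$ determines $p\in\cP^+$. Considering
$p\le x^{1/2}$, we see that $f$ satisfies~\eqref{eqn:many} with
$\delta=1/5$.

Apply Proposition~\ref{prop:key} to $f$ with a sufficiently small
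$\varepsilon$. By condition (i) for $|a(n)|$, for large $N$ there is
$v\equiv\lambda\pmod D$ with $0\le v\le N^{1/4}$ which is a sum of
boundedly many numbers $|a(n)|$ with $n\le N^{2/w}$. Then $N-v$ is a
sum of boundedly many positive values $f(n)\le N$, and
by~\eqref{eqn:large} these also have $n\le N^{2/w}$. Bounded $N$ are
sums of copies of $a(1)=1$.

\section{Proof of Theorem~\ref{thm:motive}}

For a $d\times d$ matrix $g$, let
$h_j(g)=\operatorname{tr}\operatorname{Sym}^jg$ be the coefficient of
$T^j$ in $\det(1-Tg)^{-1}$. Then $\det g$ is a polynomial of degree at
most $d$ in $h_1(g),\ldots,h_d(g)$, with integer coefficients. We use
only primes $p$ of good reduction. By~\cite{Del}, the numbers
$a(p^j)=h_j(F_p)$ are integers independent of $\ell\ne p$, and the
eigenvalues of $F_p$ have modulus $p^{w/2}$. So $a(n)$ and $|a(n)|^k$
satisfy~\eqref{eqn:growth}, and $(\det F_p)^2=p^{dw}$. In both parts
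it remains to verify condition (i) for large $q$.

\bigskip

(a) Let $a(n_0)=-b<0$. Classify the primes $p\le q^{d+2}$ with
$p\nmid qn_0$ by the vector $(a(p),\ldots,a(p^d))$ modulo $q$. All but
$O(q^d)$ of them lie in classes with at least $2d$ members. For such
$p$, using distinct members of its class, we see that every monomial
of degree at most $2d$ in $a(p),\ldots,a(p^d)$ is congruent to some
$a(n)$ with $n\le q^{O(1)}$ and $\gcd(n,n_0)=1$. Since
$-ba(n)=a(n_0n)$, the number $bp^{dw}$ is congruent to a sum of
boundedly many values with arguments $q^{O(1)}$. By the
Brun--Titchmarsh inequality these primes occupy $\gg\varphi(q)$
classes modulo $q$. Multiplication by $b$ is at most $b$-to-one on
$\Z/q\Z$, so Lemma~\ref{lem:local} gives (i).

\bigskip

(b) Choose Galois-stable lattices, so that the Galois group of $\Q$
acts through $GL_d(\Z_\ell)$ for each $\ell$. By Serre's independence
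theorem~\cite{Ser2}, it has an open subgroup $\Gamma$ whose image in
$\prod_\ell GL_d(\Z_\ell)$ is a direct product $\prod_\ell G_\ell$.
The square of the determinant is $\chi_\ell^{-dw}$, where $\chi_\ell$
is the cyclotomic character. The group $\chi_\ell(\Gamma)$ is open in
$\Z_\ell^*$, and equals $\Z_\ell^*$ for large $\ell$.

Put $\psi_j=h_j^{2k}$ and consider
$$
\Phi=\sum_{j=1}^d\sum_{i=1}^m
\Bigl(\psi_j(g_{j,i,0})+\prod_{r=1}^t\psi_j(g_{j,i,r})\Bigr).
$$
Here $t$ is given by Lemma~\ref{lem:modq} with $\sigma=1/(2d)$, and
$m$ is a large constant. We claim that, as the variables run through
$G_\ell$, the values of $\Phi$ contain a ball for every $\ell$, and
fill $\Z_\ell$ for large $\ell$.

For the first assertion, take $g\in G_\ell$ with
$g\equiv 1\pmod{\ell^2}$ and $\det g\ne 1$. The functions
$x\mapsto h_j(g^x)$, $1\le j\le d$, are analytic on $\Z_\ell$ and not
all constant. So some $\psi_j(g^x)$ is a nonconstant analytic
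function, and its image contains a ball.

Now let $\ell$ be large. The determinant takes $\gg\ell$ values modulo
$\ell$ on $G_\ell$. Hence some $\psi_j$ takes $\gg\ell^{1/d}$ values
modulo $\ell$. By Lemma~\ref{lem:modq} and orthogonality, the sums of
$m$ products of $t$ such values cover $\Z/\ell\Z$. It is therefore
enough to show that, for some $j$, the sums of $m$ values of $\psi_j$
cover a coset of $\ell\Z_\ell$.

Take an element of $\Gamma$ with $\chi_\ell=1+\ell$, and raise its
image in $G_\ell$ to a suitable power prime to $\ell$. We obtain
$g\in G_\ell$ which is unipotent modulo $\ell$ and has
$\det g\not\equiv 1\pmod{\ell^2}$. Each $h_j(g)$ is congruent modulo
$\ell$ to the unit $h_j(1)$. For some $j\le d$ this congruence fails
modulo $\ell^2$, and then $\psi_j(g)\not\equiv\psi_j(1)\pmod{\ell^2}$.
The matrix $A=(\operatorname{Sym}^jg)^{\otimes 2k}$ has size $B=O(1)$
and is unipotent modulo $\ell$. For $x\in\Z_\ell$,
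$$
P(x):=\frac{\psi_j(g^x)-\psi_j(1)}{\ell}
=\sum_{i\ge 1}\frac{\operatorname{tr}\bigl((A-1)^i\bigr)}{\ell}\binom xi .
$$
The trace here is divisible by $\ell$ and by
$\ell^{\lfloor i/B\rfloor}$, while $i!$ has valuation at most
$i/(\ell-1)$. So for $\ell>6B+1$ the function $P$ is a power series
with coefficients in $\Z_\ell$ tending to zero, and its reduction
modulo $\ell$ is a polynomial of degree less than $2B$. This
polynomial is nonconstant, as $P(1)\not\equiv P(0)$. By the
Cauchy--Davenport theorem, the sums of $4B$ of its values cover
$\Z/\ell\Z$. Add one more variable, near a point where $P'$ is a unit.
By Hensel's lemma, the sums of $4B+1$ values of $P$ cover $\Z_\ell$.
This proves the claim.

Since the image of $\Gamma$ is a direct product, there are integers
$M\ge 1$ and $\lambda_0$ with the following property. For every $q$,
each integer $\lambda\equiv\lambda_0\pmod M$ is congruent modulo $q$
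to a value of $\Phi$ at elements of $\Gamma$.

Let $L$ be the field cut out by the Galois action modulo $q$. Its
degree is at most $q^{d^2}$, and it is ramified only at the bad primes
and the divisors of $q$. So its discriminant satisfies
$\log|d_L|\le q^{O(1)}$; see~\cite[Proposition 6]{Ser1}. Under our
hypothesis, the effective Chebotarev theorem of Lagarias and
Odlyzko~\cite{LO} holds with $\theta$ in place of $1/2$; see
also~\cite{FSW}. We need only this consequence: there is a constant
$C_0$ such that, for every $n\ge 1$, each conjugacy class of
$\operatorname{Gal}(L/\Q)$ is the Frobenius class of at least $n$
unramified primes up to $(2n+\log|d_L|)^{C_0}$.

For each variable $g=g_{j,i,r}$ we can therefore choose three good
primes $p\le q^{O(1)}$ with $p\nmid q$ and $F_p$ conjugate to $g$
modulo $q$, all the chosen primes being distinct. Two of the three,
say $p$ and $p'$, satisfy $a(p^j)a(p'^j)\ge 0$. Then
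$$
\bigl|a\bigl((pp')^j\bigr)\bigr|^k\equiv\psi_j(g)\pmod q.
$$
By multiplicativity, $\lambda$ is congruent modulo $q$ to a sum of
$2dm$ numbers $|a(n)|^k$ with $n\le q^{O(1)}$. Adding fewer than $M$
copies of $a(1)=1$, we reach every class modulo $q$. So condition (i)
holds, and Theorem~\ref{thm:main} completes the proof.

\end{document}
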